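\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\def\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Escape of Mass of the $p$-Cantor Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. In 2025, Soffer Aranov and Robertson showed that the Laurent series of the $p$-Cantor sequence exhibits exactly $\frac2p$ escape of mass, which refutes a conjecture of Kemarsky, Paulin, and Shapira in odd characteristic. Their argument requires the zero pattern of the whole number wall of the sequence, determined in a long companion paper. This work gives a self-contained proof of about two pages. After the substitution $2t=z-z^{-1}$, the lower bound comes from explicit Laurent polynomials in $z$, and the upper bound from the fact that a binomial $aw^\ell+b$ can have a double root at $w=1$ only if $p$ divides $\ell$.

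\noindent The same method recovers the \textit{maximal} and the \textit{generic} escape of mass of the sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\alpha$ be a real quadratic irrational and let $p$ be a prime. Each of the numbers $p^k\alpha$ has an eventually periodic continued fraction, and Aka and Shapira \cite{AS} showed that the statistics of these periods approach the Gauss measure as $k$ grows. Over function fields the picture is different: a positive share of the period is carried by very large partial quotients. This paper concerns the size of that share.

\subsection{Continued Fraction Expansions in $\F(\!(t^{-1})\!)$}\hfill\\
\noindent Let $\F$ be a finite field of characteristic $p$. The \textbf{degree} of a Laurent series in $\F(\!(t^{-1})\!)$ is the largest exponent of $t$ that occurs in it. An irrational $\alpha\in\F(\!(t^{-1})\!)$ has a continued fraction expansion $[A_0;A_1,A_2,\dots]$, where $A_i\in\F[t]$ and $\deg A_i\ge1$ for $i\ge1$. The expansion is eventually periodic precisely when $\alpha$ is quadratic over $\F(t)$ (see \cite{Sch}). In that case, for an integer $n\ge1$, put
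\[
e_n(\alpha):=\frac{\sum_i\max\{\deg A_i-n,\,0\}}{\sum_i\deg A_i},
\]
where both sums run over one period. This quantity does not depend on the choice of period, and it is non-increasing in $n$.

\begin{definition}
Let $P\in\F[t]$ be non-constant. A quadratic irrational $\Theta$ exhibits $c$ \textbf{escape of mass} with respect to $\{P^k\}_{k\ge0}$ if
\begin{equation}\label{eqn:esc}
\lim_{n\to\infty}\liminf_{k\to\infty}e_n(P^k\Theta)\ge c.
\end{equation}
The escape is \textbf{exactly} $c$ if equality holds, and it is \textbf{full} if $c=1$.
\end{definition}

\noindent De Mathan and Teuli\'e \cite{dMT} found that the partial quotients of the series $t^k\Theta$ have unbounded degrees. Building on the dynamical work of Kemarsky, Paulin, and Shapira \cite{KPS}, the latter two authors obtained a much stronger statement, which contains the following.

\begin{theorem}[{\cite[Theorem 1]{PS}}]
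Let $p$ be odd, let $\Theta$ be a quadratic irrational and let $P$ be irreducible. Then $\Theta$ exhibits $c$ escape of mass with respect to $\{P^k\}_{k\ge0}$ for some $c>0$.
\end{theorem}

\noindent The conjecture below was posed for measures on the space of lattices. It is given here in terms of continued fractions.

\begin{conjecture}[{\cite[Conjecture 6]{KPS}}]\label{conj:KPS}
Every quadratic irrational exhibits full escape of mass with respect to the powers of every irreducible polynomial.
\end{conjecture}

\noindent The first counterexample is due to Nesharim, Shapira, and Soffer Aranov \cite{NSS}: over $\F_2$, the Thue--Morse series exhibits exactly $\frac23$ escape of mass with respect to $\{t^k\}_{k\ge0}$. Soffer Aranov and Robertson \cite{SR} then settled odd characteristic using the $p$-Cantor sequence. Their starting point is the theorem, proved in the companion paper \cite{SRwall} of some ninety pages, that the zero pattern of the Toeplitz determinants of this sequence (its \textit{number wall}) is generated by a two-dimensional morphism on twelve letters. From the morphism they derive the period of each diagonal of the wall, and then a six-case recursion for the escaping mass.

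\subsection{Main Results}\hfill\\
\noindent The purpose of this paper is to prove the results of \cite{SR} on the $p$-Cantor sequence directly. The only outside facts used are basic properties of continued fractions. Except in Theorem \ref{thm:transfer} and Section \ref{sec:transfer}, the prime $p$ is odd. The Laurent series of the $p$-Cantor sequence is denoted by $\Theta_p$ (see Definition \ref{def:cantor}).

\subsubsection{\textbf{Disproving Conjecture \ref{conj:KPS}}}\hfill\\
\noindent The main theorem is \cite[Theorem 1.18]{SR}, which is obtained here with explicit bounds.

\begin{theorem}\label{thm:main}
For all integers $k,n\ge1$ and $r\ge0$,
\begin{equation}\label{eqn:main}
e_n(t^k\Theta_p)\ge\frac2p-\frac{2n+2}{k}
\qquad\text{and}\qquad
e_n\big(t^{2p^r}\Theta_p\big)\le\frac2p.
\end{equation}
Hence $\liminf_{k\to\infty}e_n(t^k\Theta_p)=\frac2p$ for every $n\ge1$, and $\Theta_p$ exhibits exactly $\frac2p$ escape of mass with respect to $\{t^k\}_{k\ge0}$.
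\end{theorem}

\noindent Other polynomials are reached by the transference principle \cite[Theorem 1.19]{SR}. Write $\Theta(P)$ for the series obtained from $\Theta$ by substituting $P$ for $t$.

\begin{theorem}\label{thm:transfer}
Let $P\in\F[t]$ be non-constant. If a quadratic irrational $\Theta$ exhibits exactly $c$ escape of mass with respect to $\{t^k\}_{k\ge0}$, then so does $\Theta(P)$ with respect to $\{P^k\}_{k\ge0}$.
\end{theorem}

\begin{corollary}
For every non-constant $P\in\F[t]$, the series $\Theta_p(P)$ exhibits exactly $\frac2p$ escape of mass with respect to $\{P^k\}_{k\ge0}$. In particular, Conjecture \ref{conj:KPS} fails for every irreducible polynomial over every finite field of odd characteristic.
\end{corollary}

\subsubsection{\textbf{Maximal Escape of Mass}}\hfill\\
\noindent One speaks of \textbf{full maximal escape of mass} when \eqref{eqn:esc} holds with $c=1$ and with $\limsup$ in place of $\liminf$. The following is \cite[Theorem 1.23]{SR}.

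\begin{theorem}\label{thm:max}
For every non-constant $P\in\F[t]$, the series $\Theta_p(P)$ exhibits full maximal escape of mass with respect to $\{P^k\}_{k\ge0}$.
\end{theorem}

\subsubsection{\textbf{Generic Escape of Mass}}\hfill\\
\noindent The \textbf{density} of a set $S$ of positive integers is $\lim_{x\to\infty}|S\cap[1,x]|/x$, when this limit exists. For $P=t$, the next statement is the \textbf{full generic escape of mass} of \cite[Theorem 1.30]{SR}.

\begin{theorem}\label{thm:gen}
For every non-constant $P\in\F[t]$, every $n\ge1$ and every $\varepsilon>0$, the set of $k\ge1$ with $e_n(P^k\Theta_p(P))>1-\varepsilon$ has density $1$.
\end{theorem}

\noindent The computations in \cite{NSS,SR} for the Thue--Morse sequence are neither used nor reproved here.

\subsubsection{\textbf{Structure of Paper}}\hfill\\
\noindent Section \ref{sec:transfer} proves Theorem \ref{thm:transfer}. Section \ref{sec:density} expresses $e_n(\alpha)$ as the density of a set of integers, so that no period ever has to be computed. Section \ref{sec:cantor} describes this set for $\alpha=t^k\Theta_p$ by a single divisibility condition on Laurent polynomials. Theorems \ref{thm:main}, \ref{thm:max} and \ref{thm:gen} are read off from that condition in Section \ref{sec:comp}.

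Several ingredients have earlier sources. Lemmas \ref{lem:subst} and \ref{lem:closed} are in \cite{SR}, with essentially the short proofs repeated below, and the extremal exponents $2p^r$ and $p^r$ were also identified there. Lemma \ref{lem:density} restates the classical best approximation property, and takes the place of the dictionary between partial quotients and number walls in \cite{NSS,SR}. The substitution $2t=z-z^{-1}$ is the familiar one from the theory of Chebyshev polynomials. In that language, the case $n=1$ of Lemma \ref{lem:criterion} is a counterpart of Christoffel's theorem on multiplying a weight by a polynomial (see \cite[Theorem 2.5]{Sz} and \cite{Kr}). Finally, the idea that Frobenius powers of a unit force large partial quotients is already behind the results of \cite{dMT,KPS}.

\section{Establishing Theorem \ref{thm:transfer}}\label{sec:transfer}

\begin{lemma}\label{lem:subst}
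Let $P\in\F[t]$ have degree $\delta\ge1$ and let $\alpha=[A_0;A_1,\dots]$ be irrational. Then $\alpha(P)=[A_0(P);A_1(P),\dots]$.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto\alpha(P)$ is a field homomorphism which sends polynomials to polynomials and multiplies degrees by $\delta$. It therefore commutes with both steps of the continued fraction algorithm, namely removing the polynomial part and inverting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Lemma \ref{lem:subst}, applied to $t^k\Theta$, shows that $P^k\Theta(P)$ is a quadratic irrational and that
\begin{equation}\label{eqn:transfer}
e_n(P^k\Theta(P))\ge e_{\delta n}(P^k\Theta(P))=e_n(t^k\Theta).
\end{equation}
In the equality, take the lower limit in $k$ and then let $n\to\infty$.
\end{proof}

\noindent By \eqref{eqn:transfer}, it also suffices to prove Theorems \ref{thm:max} and \ref{thm:gen} for $P=t$.

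\section{Escape of Mass as a Density}\label{sec:density}

\noindent From now on, all intervals are intervals of integers. Let $\alpha=[A_0;A_1,\dots]$ be a quadratic irrational, let $M_i/N_i=[A_0;A_1,\dots,A_i]$ be its convergents in lowest terms, and put $d_i:=\deg N_i$. The following identities are classical \cite{Sch}:
\begin{equation}\label{eqn:conv}
d_0=0,\qquad d_{i+1}-d_i=\deg A_{i+1},\qquad \deg(N_i\alpha-M_i)=-d_{i+1}.
\end{equation}

\begin{definition}
For $n\ge1$, let $G_n(\alpha)$ be the set of $m\ge1$ for which there are $M,N\in\F[t]$ with
\begin{equation}\label{eqn:approx}
N\ne0,\qquad \deg N\le m-n,\qquad \deg(N\alpha-M)<-m.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:density}
The set $G_n(\alpha)$ equals $\bigcup_{i\ge0}[d_i+n,\,d_{i+1})$, and its density is $e_n(\alpha)$.
\end{lemma}

\begin{proof}
If $d_i+n\le m<d_{i+1}$, then $(M_i,N_i)$ satisfies \eqref{eqn:approx}. Conversely, let $(M,N)$ satisfy \eqref{eqn:approx}, and choose $i$ with $d_i\le m-n<d_{i+1}$. The polynomial
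\[
NM_i-N_iM=N_i(N\alpha-M)-N(N_i\alpha-M_i)
\]
has negative degree, so it vanishes. Thus $(M,N)$ is a nonzero polynomial multiple of $(M_i,N_i)$, and $-m>\deg(N\alpha-M)\ge-d_{i+1}$. That is, $d_i+n\le m<d_{i+1}$.

Consequently, of the $\deg A_{i+1}$ integers in $[d_i,d_{i+1})$, exactly $\max\{\deg A_{i+1}-n,0\}$ lie in $G_n(\alpha)$. Since $(A_i)$ is eventually periodic, the density is $e_n(\alpha)$.
\end{proof}

\section{The $p$-Cantor Sequence and Laurent Polynomials}\label{sec:cantor}

\subsection{The $p$-Cantor Sequence}

\begin{definition}\label{def:cantor}
The \textbf{$p$-Cantor sequence} $(c_i)_{i\ge0}$ over $\F_p\subseteq\F$ is given by $c_0=1$ and
\[
c_{pj+i}=c_j\binom{(p-1)/2}{i/2}\qquad(j\ge0,\ 0\le i<p),
\]
where the binomial coefficient is read as $0$ for odd $i$. Its Laurent series is $\Theta_p:=\sum_{i\ge0}c_it^{-i-1}$.
\end{definition}

\begin{lemma}\label{lem:closed}
One has $(t^2+1)\Theta_p^2=1$. In particular, $\Theta_p$ is a quadratic irrational.
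\end{lemma}

\begin{proof}
For $C(x)=\sum c_ix^i$, the recursion says that $C(x)=(1+x^2)^{(p-1)/2}C(x^p)$. As $C(x^p)=C(x)^p$, the series $(1+x^2)C(x)^2$ is a root of unity. It is therefore equal to its constant term, which is $1$. Now put $x=t^{-1}$, and note that $t^2+1$ is not a square in $\F(t)$.
\end{proof}

\subsection{A Change of Variable}\hfill\\
\noindent Put $y:=\Theta_p^{-1}=t+\cdots$ and $z:=t+y$. Then $\deg z=1$, and $y^2=t^2+1$ gives
\[
2t=z-z^{-1},\qquad 2y=z+z^{-1}.
\]
Hence
\[
R:=\F[t]\oplus\F[t]\,y=\F[z,z^{-1}]
\]
is a ring of Laurent polynomials. All divisibility below is in $R$, and the \textbf{exponents} of $f\in R$ are those of the powers of $z$ that occur in $f$. Let $f\mapsto\bar f$ be the conjugation that fixes $\F[t]$ and sends $y$ to $-y$, so that $\bar z=-z^{-1}$. Since $\deg z=1$, the largest exponent of a nonzero $f$ is $\deg f$, and the smallest is $-\deg\bar f$.

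The remainder of the paper rests on the following criterion.

\begin{lemma}\label{lem:criterion}
Let $k,m,n\ge1$. Then $m\in G_n(t^k\Theta_p)$ if and only if there is a nonzero $f\in R$ such that
\[
t^k\mid f+\bar f\qquad\text{and}\qquad\text{all exponents of $f$ lie in }[m,\,m+k-n].
\]
\end{lemma}

\begin{proof}
The elements of $R$ with $t^k\mid f+\bar f$ are exactly those of the form $f=t^kN+My$ with $M,N\in\F[t]$. For such an $f\neq0$,
\[
\bar f=y\,(Nt^k\Theta_p-M)\qquad\text{and}\qquad f+\bar f=2t^kN.
\]
By the first identity, $\deg(Nt^k\Theta_p-M)<-m$ if and only if $\deg\bar f\le-m$, that is, if and only if all exponents of $f$ are at least $m$. When this holds, $\deg f>0>\deg\bar f$, so the second identity gives $N\ne0$ and $\deg f=k+\deg N$. The remaining condition $\deg N\le m-n$ in \eqref{eqn:approx} then says that all exponents of $f$ are at most $m+k-n$.
\end{proof}

\section{Escape of Mass Computations}\label{sec:comp}

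\subsection{Escape of Mass and Maximal Escape of Mass}\hfill\\
\noindent One family of Laurent polynomials supplies the lower bounds. Below, $1$ counts as a power of $p$.

\begin{lemma}\label{lem:runs}
Let $k,n\ge1$, let $q$ be a power of $p$, let $h$ be a positive multiple of $q$, and put $s=\max\{k-q,0\}$. Then $G_n(t^k\Theta_p)$ contains every $m\ge1$ with
\[
h-k+s+n<m<h-s.
\]
\end{lemma}

\begin{proof}
Let $g=z^h$ if $h$ is odd, and $g=yz^h$ if $h$ is even. Then $g+\bar g$ is $z^h-z^{-h}$ or $y(z^h-z^{-h})$, so it is divisible by $z^q-z^{-q}=(2t)^q$. Thus $f=t^sg$ satisfies $t^k\mid f+\bar f$. Its exponents lie in $[h-s-1,\,h+s+1]\subseteq[m,\,m+k-n]$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Take $k=q$ in Lemma \ref{lem:runs}. Each block $(h-q,h]$ has at most $n+1$ elements outside $G_n(t^q\Theta_p)$. By Lemma \ref{lem:density}, $e_n(t^q\Theta_p)\ge1-(n+1)/q$, which tends to $1$ as $q\to\infty$.
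\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{The lower bound.} Let $q$ be the power of $p$ with $q\le k<pq$, and let $h$ be a positive multiple of $pq$. Apply Lemma \ref{lem:runs} to the multiple $h$ of $pq$, and to the multiple $h+q$ of $q$. It follows that $m\in G_n(t^k\Theta_p)$ whenever
\[
h-k+n<m<h\qquad\text{or}\qquad h+n<m<h-k+2q.
\]
(Either range may be empty.) So the block $[h-k,\,h-k+2q)$ lies in $G_n(t^k\Theta_p)$, apart from at most $2n+2$ integers in $[h-k,\,h-k+n]\cup[h,\,h+n]$. These blocks have length $2q$ and recur with period $pq$, so they are disjoint. By Lemma \ref{lem:density},
\[
e_n(t^k\Theta_p)\ge\frac{2q-(2n+2)}{pq}\ge\frac2p-\frac{2n+2}{k}.
\]

\noindent\textit{The upper bound.} Let $q=p^r$ and $k=2q$, and put $w=z^k$. Up to a unit of $R$, the element $t^k$ equals
\[
(z^2-1)^{2q}=(w-1)^2.
\]
Let $m\in G_n(t^k\Theta_p)$, take $f$ as in Lemma \ref{lem:criterion}, and let $az^i$ be a nonzero term of $f$. Multiplication by a polynomial in $w$ preserves exponents modulo $k$. Hence $(w-1)^2$ divides the sum $S$ of those terms of $f+\bar f$ whose exponents are congruent to $i$ modulo $k$.

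The exponents of $f$ lie in $[m,m+k)$, and those of $\bar f$ are their negatives. So $f$ contributes only $az^i$ to $S$, and $\bar f$ contributes at most one term. Since $(w-1)^2$ does not divide the unit $az^i$, this second term is present:
\[
S=az^i+bz^{-j}=z^{-j}(aw^\ell+b),\qquad\text{where } j\in[m,m+k)\text{ and } i+j=k\ell.
\]
Therefore $aw^\ell+b$, as a polynomial in $w$, has a double root at $1$. Its derivative there is $a\ell$, so $p\mid\ell$.

It follows that $[m,m+k)$ contains a multiple of $pq$, namely $(i+j)/2=q\ell$. The integers $m$ with this property have density $k/(pq)=2/p$, and Lemma \ref{lem:density} gives $e_n(t^k\Theta_p)\le2/p$.
\end{proof}

\subsection{Generic Escape of Mass}\hfill\\
\noindent Fix $n\ge1$. A pair $(k,m)$ of positive integers is called \textbf{good} if $m\in G_n(t^k\Theta_p)$, and \textbf{bad} otherwise.

\begin{lemma}\label{lem:frob}
Let $Q$ be a power of $p$, and let $u,v\ge0$ be integers with $u+v+n\le Q$. Then every pair of positive integers $(k,m)\equiv(Q-u,\,Q-v)\pmod{2Q}$ is good.
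\end{lemma}

\begin{proof}
Write $k=KQ-u$ and $m=LQ-v$, where $K$ and $L$ are odd and positive. The series $t^K\Theta_p=t^{K-1}(1+t^{-2})^{-1/2}$ is a Laurent series in $t^{-2}$, so all its $d_i$ are even by Lemma \ref{lem:subst}. Hence $L\in G_1(t^K\Theta_p)$ by Lemma \ref{lem:density}. Lemma \ref{lem:criterion} now provides $f\ne0$ with exponents in $[L,\,L+K-1]$ and $t^K\mid f+\bar f$. Then $t^k$ divides $(f+\bar f)^Q=f^Q+\overline{f^Q}$, and the exponents of $f^Q$ lie in
\[
[LQ,\,(L+K-1)Q]=[m+v,\ m+k+u+v-Q]\subseteq[m,\,m+k-n].
\]
A second application of Lemma \ref{lem:criterion} shows that $(k,m)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For a power $q\ge n$ of $p$, let $\beta(q)$ be the proportion of the residue classes of pairs modulo $2q$ that contain a bad pair. Put $Q=p^2q$. As $u$ and $v$ range over $[0,2q)$, one has $u+v+n\le5q\le Q$, and $(Q-u,Q-v)$ meets every class modulo $2q$. So, by Lemma \ref{lem:frob}, at least one of the $p^4$ classes modulo $2Q$ inside each class modulo $2q$ contains no bad pair. Thus
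\[
\beta(p^2q)\le(1-p^{-4})\,\beta(q),
\]
and $\beta(q)$ takes arbitrarily small values.

If $e_n(t^k\Theta_p)\le1-\varepsilon$, then by Lemma \ref{lem:density} the integers $m$ for which $(k,m)$ is bad meet at least $2q\varepsilon$ classes modulo $2q$. Only $4q^2\beta(q)$ classes of pairs contain a bad pair, so all such $k$ lie in at most $2q\beta(q)/\varepsilon$ classes modulo $2q$. Their upper density is therefore at most $\beta(q)/\varepsilon$ for every $q$, and hence is zero.
\end{proof}

\end{document}
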